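# An elementary proof of the Kessy–The classification of submaximally symmetric ODE systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kessy and The classified the submaximally symmetric ODE systems of C-class of order at least three, using normal Cartan connections and explicit harmonic cochains. We give a short proof in coordinates. A dimension count shows that an extremal system has a symmetry with positive, almost non-resonant eigenvalues. Once this symmetry is linearized, the right-hand side is quasi-homogeneous, and the classification can be read off from the weights. The proof also recovers the submaximal dimensions, and the uniqueness statement no longer needs the C-class hypothesis.

## 1. Introduction

Fix $m,n\ge2$. We consider systems
$$u_{n+1}=f(t,u,u_1,\dots,u_n),\qquad u=(u^1,\dots,u^m),\tag{1}$$
up to local point transformations. Here $u_k$ is the $k$-th derivative of $u$, and $f$ is smooth on a connected open subset of the jet space $J^n$. We write $D$ for the total derivative and $\partial_a=\partial/\partial u^a$. Put $\delta=1$ if $n=2$ and $\delta=0$ otherwise. The trivial system $u_{n+1}=0$ has symmetry dimension
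$$M=m^2+(n+1)m+3.$$

### The invariants

The fundamental relative invariants of (1) were found by Doubrov and Medvedev [4, 5, 10]. The vanishing of each at a point is preserved by point transformations. They are of two kinds.

The *generalized Wilczynski invariants* are computed from the linearization of (1) along a solution, and vanish if that linearization is $v_{n+1}=0$. The system is of *C-class* if and only if they vanish identically [2].

To define the *C-class invariants*, split the Hessian $A=\frac12\,\partial^2f/\partial u_n\partial u_n$ into its trace-free and trace parts:
$$A(v,v)=A^{\rm tf}(v,v)+\eta(v)\,v,\qquad v\in\mathbb R^m .$$
For $n\ge3$ the C-class invariants are $A^{\rm tf}$ and the covector $\eta$. For $n=2$ they are $A^{\rm tf}$ and
$$\mathcal B_{bc}=-\frac{\partial H_c}{\partial u_1^b}+\frac{\partial^2H}{\partial u_2^b\partial u_2^c}-\frac{\partial}{\partial u_2^c}\Big(DH_b+\sum_aH_a\frac{\partial f^a}{\partial u_2^b}\Big)+2H_bH_c,\tag{2}$$
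where $D$ is taken along (1) and
$$H_b=\frac1{6(m+1)}\sum_a\frac{\partial^2f^a}{\partial u_2^a\partial u_2^b}=\frac{\eta_b}6,\qquad H=-\frac1{4m}\operatorname{tr}\Big(f_{u_1}-Df_{u_2}+\tfrac13(f_{u_2})^2\Big).$$
Up to normalization, $A^{\rm tf},\eta,\mathcal B$ are the invariants $\mathcal A_2^{\rm tf},\mathcal A_2^{\rm tr},\mathcal B_4$ of [8].

### Previous results

Kessy and The [7] proved that the submaximal symmetry dimension is $M-2$. They also found the largest symmetry dimension in each branch where just one fundamental invariant is nonzero. In [8] they classified the extremal systems of C-class; their classification theorems are Corollaries 2 and 3 below.

To my knowledge, the proof in [8] is the only one available. It rests on the normal Cartan connection, on the computation of the effective part of $H^2(\mathfrak g_-,\mathfrak g)$, and on [7]. It then computes explicit lowest weight harmonic cochains and classifies filtered deformations together with their curvatures.

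### Results

Write $p=u^1_{n-1}$ and $q=u^1_n$, and let $e_1,\dots,e_m$ be the standard basis of $\mathbb R^m$. We consider three conditions at a point $x\in J^n$.

| Case | Condition | $d$ | Model |
|---|---|---|---|
| (a) | $A^{\rm tf}(x)\neq0$ | $M-2m+1+\delta$ | $u_{n+1}=(u^2_n)^2\,e_1$ |
| (b) | $n\ge3$, $A^{\rm tf}\equiv0$ near $x$, $\eta(x)\ne0$ | $M-m-1$ | $u_{n+1}=\dfrac{(n+1)q}{np}\,u_n$ |
| (c) | $n=2$, $A^{\rm tf}\equiv0$ near $x$, $\mathcal B(x)\ne0$ | $M-m$ | $u_3=\dfrac{3q}{2p}\,u_2$ or $u_3=\dfrac{3pq}{1+p^2}\,u_2$ |

**Theorem 1.** *Suppose that (a), (b) or (c) holds at $x$, and let $\mathfrak f$ be the Lie algebra of germs at $x$ of point symmetries of (1).*

1. *We have $\dim\mathfrak f\le d$.*
2. *If $\dim\mathfrak f=d$, then near $x$ the system is locally point equivalent to a model in the corresponding row.*
3. *Each model is of C-class, has symmetry dimension $d$, and satisfies the condition of its row everywhere. Its other C-class invariant vanishes identically. The models are pairwise locally inequivalent over $\mathbb R$, and the two models (c) are equivalent over $\mathbb C$.*

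**Corollary 2** ([8, Theorem 1.2]). *Fix a C-class invariant $\mathcal U$. Among systems of C-class with $\mathcal U\not\equiv0$ and the other C-class invariant identically zero, the largest symmetry dimension is the corresponding $d$. Near any point where $\mathcal U\ne0$, a system attaining it is equivalent over $\mathbb R$ to exactly one model in the table. Over $\mathbb C$ the two models (c) are equivalent.*

**Corollary 3** ([8, Theorem 1.1]). *Suppose that (1) has symmetry dimension $M-2$. Then either all its C-class invariants vanish identically, or $n=m=2$. In the second case, near any point where a C-class invariant is nonzero, the system is equivalent over $\mathbb R$ to exactly one of the three models in rows (a) and (c).*

**What is new.** The main contribution is the proof. It uses no Cartan connection, Lie algebra cohomology or deformation theory, and no result of [7] or [8]. In particular, the harmonic cochains computed in [8] are neither needed nor rederived. Theorem 1(2) is also somewhat stronger than Corollary 2: it assumes nothing about the Wilczynski invariants, and in case (a) nothing about the other C-class invariant.

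We use two classical facts.

**(F1) Normal form at a source** (Poincaré–Dulac [1, Ch. 5]; in the smooth category Sternberg [11] and Chen [3]). Suppose a smooth vector field vanishes at $0$ and has linear part $S=\sum w_iy_i\partial_{y_i}$ with all $w_i>0$. Then a smooth coordinate change tangent to the identity takes it to $S$ plus a linear combination of the finitely many fields $y^\alpha\partial_{y_i}$ with $|\alpha|\ge2$ and $\alpha\cdot w=w_i$.

**(F2) The minimal orbit** [6, §23.3]. In the projectivization of an irreducible rational representation of $\mathrm{GL}_m(\mathbb C)$, the orbit of the highest weight line is the only closed orbit. It therefore lies in the boundary of every other orbit and has strictly smaller dimension.

**Credit.** The count in Section 3, including the use of (F2), is a coordinate version of the argument of Kruglikov–The [9] and Kessy–The [7]. Diagonal isotropy elements are used in [8, 12] to constrain deformations of Lie algebras. Here we linearize one such element and apply it to the equation itself. The models and their symmetries are taken from [7, 8].

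## 2. How the invariants transform

A point vector field $\xi=\tau\partial_t+\phi\cdot\partial_u$ acts on jets by
$$\xi u_k=D^k\phi-\sum_{j=1}^k\binom kj(D^j\tau)\,u_{k+1-j}.\tag{3}$$
It is a symmetry of (1) if and only if
$$\xi u_{n+1}=\xi f\quad\text{when }u_{n+1}=f.\tag{4}$$
Let $\nabla_v=\sum v^a\,\partial/\partial u_1^a$.

**Lemma 4.** *If $A^{\rm tf}\equiv0$, then locally $\eta$ is independent of $u_n$, so that $f-\eta(u_n)u_n$ is affine in $u_n$. If moreover $n=2$, then $\mathcal B$ is symmetric and*
$$6\mathcal B(v,v)=\nabla_v\eta(v)+\tfrac13\eta(v)^2.\tag{5}$$

*Proof.* Let $\gamma(v,w)$ be the derivative of $\eta(v)$ with respect to $u_n$ in the direction $w$. The symmetry of the third derivatives of $f$ gives
$$2\gamma(v,w)v=\gamma(v,v)w+\gamma(w,v)v.$$
Taking $w$ independent of $v$ gives $\gamma(v,v)=0$. So $\gamma$ is skew, and the identity becomes $3\gamma=0$.

Now let $n=2$ and $\eta_{b,c}=\partial\eta_b/\partial u_1^c$. The parts of $\operatorname{tr}f_{u_1}$, $\operatorname{tr}Df_{u_2}$ and $\operatorname{tr}\big((f_{u_2})^2\big)$ that are quadratic in $v=u_2$ are
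$$\nabla_v\eta(v),\qquad(m+1)\big(\nabla_v\eta(v)+\eta(v)^2\big),\qquad(m+3)\eta(v)^2.$$
So the quadratic part of $H$ is $\frac14\nabla_v\eta(v)+\frac16\eta(v)^2$. The four terms of (2) are then
$$-\tfrac16\eta_{c,b},\qquad\tfrac14(\eta_{b,c}+\eta_{c,b})+\tfrac13\eta_b\eta_c,\qquad-\tfrac16\eta_{b,c}-\tfrac13\eta_b\eta_c,\qquad\tfrac1{18}\eta_b\eta_c .$$
Their sum is $\frac1{12}(\eta_{b,c}+\eta_{c,b})+\frac1{18}\eta_b\eta_c$. ∎

From now on, $U$ denotes $A^{\rm tf}$ in case (a), $\eta$ in case (b), and $\mathcal B$ in case (c). We write $G\cdot U$ and $N\cdot U$ for the natural actions of $G\in\mathrm{GL}_m$ and $N\in\mathfrak{gl}_m$ on tensors.

**Lemma 5.** *Under a point transformation, $\tilde U=G\cdot U$ at corresponding points, where $G=\partial\tilde u_{n-1}/\partial u_{n-1}$. Every symmetry satisfies*
$$\xi U=N_\xi\cdot U,\qquad N_\xi=\phi_u-u_1\otimes\tau_u-(n-1)(D\tau)I.\tag{6}$$
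*If $n=2$, it also satisfies*
$$\xi\eta=-\eta\circ N_\xi-3\tau_u.\tag{7}$$

*Proof.* Let $\tilde t=T(t,u)$ and $\tilde u=\Phi(t,u)$. Put $\mu=DT$ and $\sigma=T_u/\mu$. From $\tilde u_{k+1}=\mu^{-1}D\tilde u_k$ we get
$$\partial\tilde u_k/\partial u_k=\mu^{-k}(\Phi_u-\tilde u_1\otimes T_u),\qquad k\ge1.$$
Thus $G$ is a function on $J^1$, and $\tilde u_n=\mu^{-1}Gu_n+h$ with $h$ a function on $J^{n-1}$. Hence
$$\tilde f=\mu^{-2}Gf+\mu^{-1}D(\mu^{-1}G)\,u_n+\mu^{-1}Dh.$$
The last term is affine in $u_n$, and so is the middle term if $n\ge3$. If $n=2$, then
$$\nabla_v\tilde u_1=Gv,\qquad\nabla_v\mu=\sigma(v)\mu,\qquad\nabla_v\sigma(v)=-\sigma(v)^2,\qquad(\nabla_vG)v=-2\sigma(v)Gv,$$
so the middle term has quadratic part $-3\mu^{-2}\sigma(u_2)Gu_2$. Differentiating twice in $u_n$ gives, for all $n$,
$$\tilde A(Gv,Gv)=G\big(A(v,v)-3\delta\,\sigma(v)v\big).$$
Therefore $\tilde A^{\rm tf}=G\cdot A^{\rm tf}$ and $\tilde\eta(Gv)=\eta(v)-3\delta\,\sigma(v)$.

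In case (c), apply $\nabla_v$ to the last identity. With $w=Gv$, this gives
$$(\tilde\nabla_w\tilde\eta)(w)=\nabla_v\eta(v)+2\sigma(v)\eta(v)-3\sigma(v)^2.$$
Adding $\frac13\tilde\eta(w)^2=\frac13(\eta(v)-3\sigma(v))^2$ and using (5) gives $\tilde{\mathcal B}(w,w)=\mathcal B(v,v)$.

Finally, apply these laws to the flow of $\xi$ and differentiate at time $0$. The derivatives of $G$ and $\sigma$ are $N_\xi$ and $\tau_u$, which gives (6) and (7). ∎

## 3. The dimension count

The next two lemmas are classical. We include their short proofs.

**Lemma 6.** *If the derivatives of order $\le n+1$ of a symmetry $\xi$ vanish at the base point of $x$, then $\xi$ vanishes near $x$.*

*Proof.* Regard $\xi$ as an $\mathbb R^{m+1}$-valued function of $y=(t,u)$, and put $e=(1,u_1)$. By (3), the highest order part of the linear equation (4) is $\partial_e^{n+1}\phi-u_1\partial_e^{n+1}\tau$, that is, $\partial_e^{n+1}\xi$ modulo $e$. Differentiating (4) in $y$ therefore expresses $\partial_{e'}\partial_e^{n+1}\xi \bmod e$ linearly in terms of the jet $j^{n+1}\xi$. This holds for all directions $e'$ and an open set of values of $u_1$.

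These quantities determine the homogeneous polynomial $R(e)=\partial_e^{n+2}\xi$. Indeed, if they all vanish, then $e\wedge dR_e(e')=0$ identically. Taking $e'=e$ gives $e\wedge R(e)=0$. Differentiating this gives $e'\wedge R(e)=0$ for all $e'$, so $R=0$.

By linear algebra, finitely many pairs $(e,e')$ suffice. So all derivatives of $\xi$ of order $n+2$ are linear in $j^{n+1}\xi$, with smooth coefficients. Hence $j^{n+1}\xi$ satisfies a homogeneous linear ODE along each ray from the base point, and it vanishes. ∎

In particular $\mathfrak f$ is finite-dimensional. By connectedness, the symmetry algebra of (1) injects into $\mathfrak f$.

**Lemma 7.** *Every local symmetry of $u_{n+1}=0$ is a linear combination of*
$$\partial_t,\qquad t^k\partial_a\ \ (0\le k\le n),\qquad t\partial_t,\qquad u^b\partial_a,\qquad Y=t^2\partial_t+nt\,u\cdot\partial_u .$$

*Proof.* Equation (4) is now a polynomial identity in $u_1,\dots,u_n$:
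$$D^{n+1}\phi=\sum_{j=2}^{n+1}\binom{n+1}j(D^j\tau)\,u_{n+2-j}\qquad(u_{n+1}=0).$$
The monomials $u_2^au_n^b$ occur only on the right, in $\binom{n+1}2\tau_u(u_2)u_n+(n+1)\tau_u(u_n)u_2$; for $n=2$ only the first summand is present. So $\tau_u=0$. The monomials $u_1^au_n^b$ then occur only in $(n+1)\phi_{uu}(u_1,u_n)$, so $\phi=\phi_0(t)+B(t)u$.

The constant term and the coefficients of $u_n$ and $u_{n-1}$ give
$$\phi_0^{(n+1)}=0,\qquad B'=\tfrac n2\tau''I,\qquad B''=\tfrac{n-1}3\tau'''I.$$
Hence $\tau'''=0$, and the claim follows. ∎

Put $r=2m-2$ in case (a), and $r=m$ in cases (b) and (c). In all cases $d=M-1-r+\delta$.

**Lemma 8.** *We have $\dim\big(\mathfrak{gl}_m\cdot U(x)\big)\ge r$. If equality holds, then after a linear change of $u$ the tensor $U(x)$, viewed as a polynomial in $v$, is a nonzero multiple of*
$$\text{(a) }\ (v^2)^2e_1,\qquad\text{(b) }\ v^1,\qquad\text{(c) }\ (v^1)^2.\tag{8}$$

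*Proof.* Let $W=\mathbb C^m$. The tensor $U(x)$ lies in an irreducible representation: the trace-free part of $S^2W^*\otimes W$, or $W^*$, or $S^2W^*$. The closed projective orbits are
$$\{[\ell^2\otimes e]:\ell(e)=0\},\qquad\{[\ell]\},\qquad\{[\ell^2]\},$$
where $\ell\in W^*$ and $e\in W$. Their dimensions are $2m-3$, $m-1$ and $m-1$.

Since $I$ acts by a nonzero scalar, $\dim(\mathfrak{gl}_m\cdot U(x))$ is one more than the dimension of the projective orbit. This dimension is unchanged by complexification, so (F2) applies. In the case of equality, the real tensor $U(x)$ determines the lines $[\ell]$ and $[e]$ uniquely, so they are real. ∎

**Proposition 9.** *We have $\dim\mathfrak f\le d$. If equality holds, then:*

1. *$\mathfrak f$ is transitive at $x$, that is, its values span $T_xJ^n$.*
2. *There are coordinates in which $x=0$, the tensor $U(0)$ is a multiple of (8), and the following holds. For each $N\in\mathfrak{gl}_m$ with $N\cdot U(0)=0$, some $\xi\in\mathfrak f$ vanishes at $x$ and has $\tau_t(0)=1$ and $\phi_u(0)=(n-1)I+N$.*

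*Proof.* Subtracting a polynomial in $t$ from $u$, we may assume that $x=0$ and $f(0)=0$. If equality holds in Lemma 8, we also make the linear change given there.

Give $t$ degree $1$ and each $u^a$ degree $n+1$, so that $\partial_t$ and $\partial_a$ have degrees $-1$ and $-n-1$. Let $\mathfrak f^k$ consist of the symmetries whose Taylor series has no terms of degree less than $k$. The monomial fields of negative degree are $\partial_t$ and $t^j\partial_a$ with $j\le n$. So by (3), $\mathfrak f^0$ consists of the symmetries vanishing at $x$. Thus
$$\dim\mathfrak f/\mathfrak f^0\le\dim J^n=1+m(n+1),\tag{9}$$
with equality exactly when $\mathfrak f$ is transitive at $x$.

Let $\xi\in\mathfrak f^k$, and let $\xi_k$ be its part of degree $k$. Put $\rho_\varepsilon(t,u)=(\varepsilon t,\varepsilon^{n+1}u)$. Then $\varepsilon^{-k}\rho_\varepsilon^*\xi$ is a symmetry of
$$u_{n+1}=f(\varepsilon t,\varepsilon^{n+1}u,\varepsilon^nu_1,\dots,\varepsilon u_n).$$
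As $\varepsilon\to0$, this field tends to $\xi_k$ and the right-hand side tends to $0$, both with all derivatives. So $\xi_k$ is a symmetry of $u_{n+1}=0$, and Lemma 7 applies to it.

*Degree $0$.* Here $\xi_0=\lambda t\partial_t+Bu\cdot\partial_u$ with $\lambda$ and $B$ constant. Evaluating (6) at $x$ gives $(B-(n-1)\lambda I)\cdot U(0)=0$. By Lemma 8,
$$\dim\mathfrak f^0/\mathfrak f^1\le m^2+1-r.\tag{10}$$

*Degree $\ge2$.* Lemma 7 allows no such terms. So elements of $\mathfrak f^2$ have zero Taylor series, and $\mathfrak f^2=0$ by Lemma 6.

*Degree $1$.* Here $\xi_1\in\mathbb RY$. Suppose that $\xi_1=Y$. Along the $t$-axis of $J^n$, the prolonged field $\xi$ is $O(t^2)$, while $N_\xi=(2-n)tI+O(t^2)$. Since $I\cdot U(0)\ne0$, equation (6) forces $n=2$. Hence
$$\dim\mathfrak f^1\le\delta.\tag{11}$$

Adding (9), (10) and (11) gives $\dim\mathfrak f\le M-1-r+\delta=d$.

If $\dim\mathfrak f=d$, then (9) and (10) are equalities. The first gives assertion 1. The second means that equality holds in Lemma 8 and that every pair $(\lambda,B)$ with $(B-(n-1)\lambda I)\cdot U(0)=0$ occurs. Taking $\lambda=1$ gives assertion 2. ∎

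This proves Theorem 1(1).

## 4. The case of equality

We need the following form of Euler's theorem.

**Lemma 10.** *Let $S=\sum\lambda_iy_i\partial_{y_i}$ with all $\lambda_i>0$. Let $h$ be a smooth germ at $y=0$, possibly depending on a parameter, of weight $\lambda$; that is, $Sh=\lambda h$. Then $h$ is a combination of the monomials $y^\alpha$ of weight $\lambda$, with coefficients depending only on the parameter.*

*Proof.* We have $h(y)=s^{-\lambda}h(s^{\lambda_1}y_1,s^{\lambda_2}y_2,\dots)$ for $0<s\le1$. If $\lambda<0$, letting $s\to0$ gives $h=0$. In general, all $y$-derivatives of $h$ of high enough order have negative weight. So they vanish, and $h$ is a polynomial in $y$. ∎

We now prove Theorem 1(2). Assume that $\dim\mathfrak f=d$.

### Step 1. The system has a diagonal scaling symmetry

Choose $\nu_2,\dots,\nu_m>1$ such that $1,\nu_2,\dots,\nu_m$ are linearly independent over $\mathbb Q$. Put
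$$\nu_1=2\nu_2\ \text{ in case (a)},\qquad\nu_1=0\ \text{ in cases (b), (c)},$$
and define
$$w_a=n-1+\nu_a,\qquad S=t\partial_t+\sum_aw_au^a\partial_a .$$
We claim that in suitable coordinates $x=0$ and $S\in\mathfrak f$.

The matrix $N=\operatorname{diag}(\nu_1,\dots,\nu_m)$ annihilates (8). So Proposition 9 gives a symmetry $\xi$ that vanishes at $x$ and has linear part $S+\sum_a\ell_au^a\partial_t$, where $\ell=\tau_u(0)$.

We have $w_a>1$, except that $w_1=1$ in case (c). In that case $Ne_1=0$, so evaluating (7) at $x$ on $e_1$ gives $\ell_1=0$. In all cases, therefore, replacing $t$ by
$$t+\sum_{w_a\ne1}\frac{\ell_au^a}{1-w_a}$$
makes the linear part of $\xi$ equal to $S$, and keeps $x=0$.

Now apply (F1). The monomial $t^ku^\alpha$ has weight $k+(n-1)|\alpha|+\alpha\cdot\nu$. By rational independence, this can equal $1$ or some $w_a$ only if $k+(n-1)|\alpha|$ is $1$ or $n-1$. So the only nonlinear resonant field is $t^{n-1}\partial_1$, in case (b). In the new coordinates,
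$$\xi=S+\kappa t^{n-1}\partial_1,$$
with $\kappa=0$ in cases (a) and (c).

The coordinate change is tangent to the identity, so $x$ is still the jet of a graph over $t$. It is also still a zero of $\xi$. In case (b) we have $\xi p=(n-1)!\,\kappa$, so $\kappa=0$ there too. Thus $\xi=S$.

Since $Su_k^a=(w_a-k)u_k^a$, all coordinates of $x$ vanish, except possibly $p$ when $\nu_1=0$. In that case, subtracting a multiple of $t^{n-1}$ from $u^1$ preserves $S$ and makes $x=0$. This proves the claim.

### Step 2. The weights determine the form of $f$

Let
$$\Gamma=\mathbb Z_{\ge0}+\mathbb Z_{\ge0}\,\nu_2+\dots+\mathbb Z_{\ge0}\,\nu_m.$$
All coordinates on $J^{n-1}$ have weights in $\Gamma$. These weights are positive, except that $p$ has weight $0$ in cases (b) and (c). By Lemma 10, if a nonzero germ on $J^{n-1}$ has a weight, then that weight lies in $\Gamma$. A germ of weight $0$ is a constant in case (a), and a function of $p$ in cases (b) and (c).

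The coordinate $u_n^a$ has weight $\nu_a-1$. Equation (4) for $S$ says that $f^a$ has weight $\nu_a-2$. Moreover, $f$ is a polynomial in $u_n$. In case (a) this follows from Lemma 10, because all weights on $J^n$ are positive. In the other cases it follows from Lemma 4.

The coefficient of the monomial $(u_n)^\alpha$ in $f^a$ is a function on $J^{n-1}$ of weight
$$(|\alpha|-2)+(\nu_a-\alpha\cdot\nu).$$
So it vanishes unless $|\alpha|\ge2$ and $\nu_a-\alpha\cdot\nu$ is a non-negative integer combination of $\nu_2,\dots,\nu_m$.

In case (a), this leaves only $a=1$ and the monomial $(u_n^2)^2$, with a constant coefficient. The constant is nonzero because $A^{\rm tf}(x)\ne0$. Rescaling $u^1$ gives model (a).

In cases (b) and (c), the part of $f$ affine in $u_n$ vanishes, so $f=\eta(u_n)u_n$. The component $\eta_b$ has weight $-\nu_b$, so it is zero for $b\ge2$. The system is therefore
$$u_{n+1}=g(p)\,q\,u_n\tag{12}$$
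for some function $g$.

### Step 3. One more symmetry determines $g$

By Lemma 6, $\mathfrak f$ embeds in the space of $(n+1)$-jets of vector fields at $0$. On that space $\operatorname{ad}S$ is diagonal. So $\mathfrak f$ is spanned by eigenvectors of $\operatorname{ad}S$.

By transitivity, some eigenvector $\zeta$ satisfies $(\zeta u_n^2)(0)\ne0$. After rescaling, its Taylor series contains the term $t^n\partial_2$, so its eigenvalue is $n-w_2=1-\nu_2$. Its $\partial_t$-coefficient thus has weight $2-\nu_2$, and its $\partial_a$-coefficient has weight $n+\nu_a-\nu_2$. Of these weights, only that of the $\partial_2$-coefficient lies in $\Gamma$.

Hence $\zeta=\psi\,\partial_2$, where $\psi(t,u)$ has weight $n$. By Lemma 10,
$$\psi=t^n+c\,tu^1\quad(n\ge3),\qquad\psi=Q(t,u^1)\quad(n=2),$$
where $c$ is a constant and $Q$ is a quadratic form with $Q(1,0)=1$.

For $b\ge2$, equation (4) says that a field $h\,\partial_b$ is a symmetry of (12) exactly when $Lh=0$ along (12), where $L=D^{n+1}-gq\,D^n$. Put $P(p)=Q(1,p)$. The Leibniz rule gives
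$$L(t^n)=-n!\,gq,\qquad L(tu^1)=(n+1-npg)\,q,\qquad LQ=(3P'-2Pg)\,q\quad(n=2).\tag{13}$$

In case (b), $L\psi=0$ reads $c\,(n+1-npg)=n!\,g$. Since $g(0)=\eta_1(0)\ne0$, we get $c\ne0$ and
$$g=\frac{n+1}{n\big(p+(n-1)!/c\big)}.$$
Replacing $u^1$ by $u^1+t^{n-1}/c$ gives model (b).

In case (c), $L\psi=0$ shows that the system is
$$E_Q:\qquad u_3=\frac{3P'(p)}{2P(p)}\,q\,u_2 .$$
By (5), this system has
$$\mathcal B(v,v)=\tfrac16\big(g'+\tfrac13g^2\big)(v^1)^2=-\frac{\Delta}{8P^2}\,(v^1)^2,\tag{14}$$
where $\Delta=(P')^2-2PP''$ is the discriminant of $Q$. Since $\mathcal B(x)\neq0$, the form $Q$ is nondegenerate.

### Step 4. Normalizing $Q$

The following description parallels Medvedev's derivation of the equation of circles [10].

> **(∗)** A curve $u(t)$ with $P(p)\ne0$ solves $E_Q$ if and only if its lift $z=(t,u,Q(t,u^1))$ lies in an affine $2$-plane of $\mathbb R^{m+2}$.

To see this, note that
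$$D^2Q=2P+Q_{u^1}q,\qquad D^3Q=3P'q+Q_{u^1}u_3^1.$$
Since $P\ne0$, the first formula shows that $z''\ne0$. The first components of $z',z'',z'''$ are $1,0,0$. So $z$ is planar if and only if $z'''=\theta z''$ for some function $\theta$. This says that $u_3=\theta u_2$ and $3P'q=2\theta P$, which is $E_Q$.

Planarity does not depend on the parametrization. So a linear change of $(t,u^1)$ takes $E_Q$ to the system defined by the transformed quadratic form.

Since $Q(1,0)=1$, factoring or completing the square gives
$$Q=\tilde t\,\tilde u^1\qquad\text{or}\qquad Q=\tilde t^{\,2}+(\tilde u^1)^2,$$
with $\partial\tilde t/\partial t\ne0$. The last condition keeps $x$ the jet of a graph. These two forms have $P=p$ and $P=1+p^2$, so they give the two models (c). This proves Theorem 1(2). ∎

## 5. The models

We now prove Theorem 1(3).

**C-class invariants and inequivalence.** Model (a) has $A(v,v)=(v^2)^2e_1$, which is trace-free. For $n=2$ it has $H_b=H=0$, so $\mathcal B=0$. The other models have the form (12), so $A^{\rm tf}=0$ and $\eta(v)=g\,v^1$. This is nonzero for model (b).

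By (14), $\mathcal B$ is a negative multiple of $(v^1)^2$ for the first model (c), and a positive multiple for the second. Lemma 5 now shows that the models are pairwise inequivalent over $\mathbb R$.

Statement (∗) also holds for holomorphic curves. So the substitution $\tilde t=u^1+it$, $\tilde u^1=u^1-it$, for which $\tilde t\,\tilde u^1=t^2+(u^1)^2$, identifies the two models (c) over $\mathbb C$.

**Symmetry dimensions.** By Proposition 9, it suffices to exhibit $d$ independent symmetries. To check them, note that by (3) the field $\xi=t^2\partial_t+\sum s_atu^a\partial_a$ satisfies
$$\xi u_k^a=(s_a-2k)\,t\,u_k^a+k(s_a-k+1)\,u_{k-1}^a.\tag{15}$$

*Model (a).* The following fields satisfy (4):

- $\partial_t$, and $t^k\partial_a$ for $0\le k\le n$ and $(k,a)\ne(n,2)$;
- $t^n\partial_2+\frac{2\,n!}{n+1}\,tu^2\partial_1$;
- $\lambda t\partial_t+Bu\cdot\partial_u$ with $(B-(n-1)\lambda I)\cdot A=0$, a space of dimension $m^2+1-r$;
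- $Y+\frac23(u^2)^2\partial_1$, if $n=2$.

They span a space of dimension $1+m(n+1)+(m^2+1-r)+\delta=d$.

*Model (b).* The $n+2$ fields $\partial_t$, $t\partial_t$, $u^1\partial_1$ and $t^k\partial_1$ for $0\le k\le n-2$ are evidently symmetries. By the criterion $Lh=0$ and (13), so are the $(m-1)(m+n+1)$ fields
$$h\,\partial_b,\qquad b\ge2,\qquad h\in\{1,t,\dots,t^{n-1},\,u^1,\dots,u^m,\,tu^1\}.$$
Finally, let
$$\xi=t^2\partial_t+(n-2)tu^1\partial_1+(n-1)\sum_{b\ge2}tu^b\partial_b,\qquad F^a=np\,u^a_{n+1}-(n+1)q\,u_n^a.$$
By (15), $\xi F^1=-(2n+4)tF^1$ and $\xi F^b=-(2n+3)tF^b$ for $b\ge2$. So $\xi$ is a symmetry. The total is $m^2+mn+2=d$.

*Models (c).* The graph of $Q$ in $\mathbb R^{m+2}$ is an open part of a projective quadric, defined by a quadratic form of rank $4$ on $\mathbb R^{m+3}$. The Lie algebra preserving this form has dimension $6+(m-1)(m+3)=d$. Projective transformations preserve planes, so by (∗) this algebra acts by symmetries of $E_Q$.

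The action is faithful. Indeed, if an element acts trivially on a connected open piece of the graph, then each point of that piece is an eigenline. The eigenvalue is constant and these lines span $\mathbb R^{m+3}$, so the element is a scalar. A scalar that annihilates the form is zero.

**The models are of C-class.** By Proposition 9, the symmetries of each model are transitive at every point. So the common zero set of the Wilczynski invariants is open as well as closed.

Each component of the domain of a model contains a point with $u_n=0$. Since $f$ is homogeneous quadratic in $u_n$, the solution through such a point has $u_n\equiv0$, and the linearization along it is $v_{n+1}=0$. So the Wilczynski invariants vanish at that point, and hence everywhere. This completes the proof of Theorem 1. ∎

## 6. Proofs of the corollaries

*Proof of Corollary 2.* Any point with $\mathcal U\ne0$ satisfies the corresponding condition (a), (b) or (c), and the symmetry algebra injects into $\mathfrak f$ there. By parts 1 and 3 of Theorem 1, the largest symmetry dimension is $d$. A system attaining it has $\dim\mathfrak f=d$ at every such point, so parts 2 and 3 apply. ∎

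*Proof of Corollary 3.* Suppose that some C-class invariant is not identically zero. If $A^{\rm tf}\not\equiv0$, then some point satisfies (a). Otherwise some point satisfies (b) or (c). At any such point
$$M-2\le\dim\mathfrak f\le d.$$
By the table, this forces $n=m=2$ and $\dim\mathfrak f=d$. So Theorem 1 gives the conclusion at every point satisfying (a) or (c).

It remains to see that every point with $\mathcal B\ne0$ satisfies (c). Wherever $A^{\rm tf}\ne0$, the system is equivalent to model (a), so the relative invariant $\mathcal B$ vanishes there. Hence $A^{\rm tf}\equiv0$ on the open set $\{\mathcal B\ne0\}$, as required. ∎
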